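\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Stable Spiral Waves with Any Number of Arms in Rayleigh-B\'enard
Convection under Weak Localized Heating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional Boussinesq equations in a cylinder with rigid
bottom and side and a free top, under steady axisymmetric heating from below.
Spirals have been found numerically in this problem as linear modes. We prove
that they exist as stable solutions of the nonlinear equations. For every
integer $m\ge1$ and every Prandtl number, finite or infinite, we construct an
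arbitrarily weak, compactly supported modification of uniform heating with the
following property. For all sufficiently large aspect ratios and small Biot
numbers, the first instability of the basic state is a supercritical Hopf
bifurcation to a rigidly rotating spiral with $m$ arms. The spiral is
approximately Archimedean over as many turns as desired, and it is orbitally
asymptotically stable under three-dimensional perturbations. For $m=0$ the
construction gives stable travelling target waves.
\end{abstract}

{\bf Under uniform heating convection begins with a steady pattern. A broad,
faint hot spot drives a weak circulation that makes the rolls drift, and a
faint ripple at its centre can favour one azimuthal wave number. This article
shows that these two effects together can make a giant rotating spiral the
first pattern to appear. The spiral is stable, and fluid inertia is not needed.}

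\section{Introduction}

Giant rotating spirals and spiral defect chaos are well known from experiments
on convection in gases \cite{boden,morris}. Under uniform heating they are
states of finite amplitude, whose rotation has been explained by wave number
frustration and phase diffusion \cite{cross,plapp}. They cannot arise through
an oscillatory instability of the conductive state, because its linearization
is self-adjoint.

A horizontal temperature gradient removes this obstruction. Walton
\cite{walton} studied slowly varying heating by formal asymptotics. Navarro,
Mancho and Herrero \cite{nmh} computed the linear stability of the flow in a
cylinder heated with a Gaussian-like profile. They found oscillatory target and
spiral modes, also at infinite Prandtl number. Their giant one-armed spiral is
slightly damped when the target mode becomes critical, although a one-armed
mode leads in a narrower cell. Later computations treated sharper profiles and
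annular cells \cite{spike,nh}.

Rigorous results concern other settings. Bifurcation to spirals is established
for reaction-diffusion systems \cite{scheel,gks}. A radial heterogeneity in the
Swift-Hohenberg equation creates stationary localized patterns \cite{hill}.
Designed inhomogeneities produce complicated dynamics in two-dimensional
convection models \cite{vs,vak}; in \cite{vak} these are an interior heat source
and a perturbation of gravity. We know of no earlier proof that rotating spirals
exist in a Boussinesq layer heated from below, or that they can be stable.

Here we prove both facts for the equations and boundary conditions of
\cite{nmh}, with a suitably chosen heating profile. The giant spiral is the
first instability, and its number of arms can be prescribed. The proof uses
several known ideas. Weak potentials act only through the critical circle of
wave vectors \cite{lsw,hs}. Convection in a wide cylinder is described by a
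radial envelope, with a logarithmically large nonlinearity at the centre
\cite{bs}. Resonant triads of critical Boussinesq modes do not interact at
quadratic order \cite{slb}. We prove the versions that we need.

Section 2 sets out the equations. Section 3 develops the method, which reduces
the stability problem to a non-self-adjoint Schr\"odinger operator on a line.
Section 4 states and proves the theorem and discusses its scope.

\section{Formulation of the problem}

The fluid fills $\mathcal D_\Gamma=\{(x,z):x\in\mathbb R^2,\ |x|<\Gamma,\
0<z<1\}$, and $(r,\phi)$ are polar coordinates for $x$. In the units of
\cite{nmh}, the velocity $u=(u_h,u_z)$, temperature $\Theta$ and pressure $\Pi$
satisfy
\begin{equation}\label{bous}
\begin{gathered}
\nabla\cdot u=0,\qquad \partial_t\Theta+u\cdot\nabla\Theta=\nabla^2\Theta,\\
\Pra^{-1}(\partial_tu+u\cdot\nabla u)=-\nabla\Pi+\nabla^2u+\mathrm R\Theta e_z ,
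\end{gathered}
\end{equation}
with $0<\Pra\le\infty$. Let $B$ be the Biot number and $b=B/(1+B)$. The boundary
conditions are
\begin{equation}\label{bc}
\begin{aligned}
&u=0,\quad \Theta=1+b\,h(r) &&\text{on } z=0,\\
&u_z=0,\quad\partial_zu_h=0,\quad\partial_z\Theta=-B\Theta &&\text{on } z=1,\\
&u=0,\quad\partial_r\Theta=0 &&\text{on } r=\Gamma .
\end{aligned}
\end{equation}
For $h=0$ the conductive solution is $1-bz$. Thus $h$ measures the
inhomogeneity relative to the temperature drop across the layer.

Put $\rho=(b\mathrm R)^{1/2}$, $\Theta=1-bz+b\theta/\rho$ and $U=(u,\theta)$.
Let $\HH$ be the space of $H^1$ fields with $\nabla\cdot u=0$, $U=0$ at the
bottom, $u_z=0$ at the top and $u=0$ on the side. We write $\ip\cdot\cdot$ and
$\|\cdot\|$ for the Hermitian product and norm of $L^2$. Define
\begin{gather*}
MU=(\Pra^{-1}u,\theta),\qquad JU=(\theta e_z,u_z),\\
N(U,V)=M(u\cdot\nabla)V,\qquad Q(U,V)=N(U,V)+N(V,U),\\
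\ip{\mathsf A_\rho U}{\tilde U}=\ip{\nabla U}{\nabla\tilde U}
+B\int_{z=1}\theta\,\overline{\tilde\theta}-\rho\ip{JU}{\tilde U}.
\end{gather*}
The problem becomes
\begin{equation}\label{weak}
M\partial_tU+\mathsf A_\rho U+N(U,U)=0\ \text{ in }\HH',\qquad
\theta|_{z=0}=\rho h .
\end{equation}
This form makes sense also for $B=0$ and $\Gamma=\infty$. The trilinear form
$\int N(U,V)\cdot\tilde V$ is antisymmetric in $V$ and $\tilde V$.

\subsection{Basic state and linear stability analysis}

A basic state $U_b$ is a steady solution invariant under the group $O(2)$ of
horizontal rotations and reflections. Its growth rates are the values of
$\lambda$ for which
\[
L(\lambda)=\lambda M+\mathsf A_\rho+Q(U_b,\cdot):\HH\to\HH'
\]
is not invertible. The fields whose cylindrical components are proportional to
$e^{in\phi}$ form the \emph{sector} $n$, and $L$ preserves each sector.
Reflection and complex conjugation both exchange the sectors $n$ and $-n$.
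Hence the spectrum in each sector is symmetric about the real axis.

\section{Analytical method}

We first work with $\Gamma=\infty$ and $B=0$. The side wall and a positive Biot
number are restored in section \ref{cyl}. Constants $C$ do not depend on the
small parameters $\eps$ and $\kappa$ introduced below.

\subsection{The uniformly heated layer}

For a wave vector $p$ with $|p|=K$ and $s=K^2$, the neutral mode is
$\Phi_pe^{ip\cdot x}$, where $\Phi_p=(ipW'/s,\,W,\,T)$ and
\begin{equation}\label{neutral}
(\partial_z^2-s)^2W=\rho sT,\qquad (s-\partial_z^2)T=\rho W .
\end{equation}
Here $W=W'=T=0$ at $z=0$ and $W=W''=T'=0$ at $z=1$. The least eigenvalue
$\rho^2$ is
\begin{gather*}
\Ra(s)=\min\frac{D(W)E(T)}{s(\int WT)^2},\\
D(W)=\int_0^1(W''^2+2sW'^2+s^2W^2),\qquad E(T)=\int_0^1(T'^2+sT^2),
\end{gather*}
and solutions of \eqref{neutral} satisfy $D(W)=sE(T)$.

Both operators in \eqref{neutral} have positive inverses. To see this for the
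first, take a positive right side and put $v=sW-W''$. Then $v(1)=0$ and
$\int v\sinh K(1-z)\,dz=0$. By the maximum principle $v(0)<0$ and $v$ changes
sign once, which gives $W''(0)>0$ and $W>0$. The Krein-Rutman theorem now shows
that $\Ra(s)$ is simple, hence analytic, and that
\[
W>0,\quad T>0\quad\text{in }(0,1),\qquad W''(0)>0,\quad T'(0)>0 .
\]

We use the classical inequalities for strings and beams,
\begin{gather*}
\|W'\|\ge\pi\|W\|,\qquad \|T'\|\ge\tfrac\pi2\|T\|,\\
\|W''\|^2\ge20\|W'\|^2,\qquad\|W''\|^2\ge237\|W\|^2,\qquad
\|v''\|\ge22.3\|v\|\ \ (v\in H_0^2).
\end{gather*}
The last three come from the first positive roots $4.493$, $3.927$ and $4.730$
of $\tan y=y$, $\tan y=\tanh y$ and $\cos y\cosh y=1$. We also need the
polynomial $W_0=z^2(1-z)(3-2z)$. It satisfies the boundary conditions for $W$,
and
\[
W_0''''=48,\quad \int W_0=\tfrac3{20},\quad\int W_0^2=\tfrac{19}{630},\quad
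\int W_0'^2=\tfrac{12}{35},\quad\int W_0''^2=\tfrac{36}5 .
\]
The neutral curve has long been known numerically \cite{sgj}. We prove the
properties that we use.

\begin{lemma}\label{min}
$\Ra(s)$ attains its minimum $\rho_c^2$ at a single point $s=q^2$. The minimum
is nondegenerate, $3.8<q^2<5.7$, and $\rho_c^2<688$.
\end{lemma}

\begin{proof}
We have $\Ra(s)\ge(\pi^2+s)^2(\pi^2/4+s)/s$, so the minimum is attained. The
trial pair $W_0$, $1-(1-z)^3$ gives
\[
\Ra(s)\le\Big(\frac{70}9\Big)^2\Big(\frac{36}{5s}+\frac{24}{35}
+\frac{19s}{630}\Big)\Big(\frac95+\frac{9s}{14}\Big).
\]
This convex function is below $688$ at $s=4.5$ and below $702$ on $[3.8,5.7]$.
It therefore suffices to show that every stationary point with $\Ra\le702$ lies
in $(3.8,5.7)$ and is a nondegenerate local minimum.

At such a point normalize $D(W)/s=E(T)=1$. Let $\mathcal X$ and $\mathcal Y$ be
the operators that represent the derivatives of the forms $D/s$ and $E$ with
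respect to $\log s$, in the inner products $D/s$ and $E$. The mean of
$\mathcal Y$ in the state $T$ is $d=s\|T\|^2$. By stationarity the mean of
$\mathcal X$ in the state $W$ is $-d$. Hence
\[
1-d=2\|W'\|^2+2s\|W\|^2\ge2(\pi^2+s)\|W\|^2,\qquad \Ra^{-1}\le\|W\|^2d/s .
\]
So $2s(\pi^2+s)\le\Ra\,d(1-d)\le175.5$, and $s<5.7$. In this range
$D(v)\ge(16+s)(\|v'\|^2+s\|v\|^2)$ for all admissible $v$. Therefore
\[
-1\le\mathcal X\le-\frac{16-s}{16+s}\le-0.47,\qquad
0\le\mathcal Y\le\frac{s}{s+\pi^2/4}\le0.7 .
\]
In particular $(16-s)/(16+s)\le d\le s/(s+\pi^2/4)$, which forces $s>3.8$. The
sum $\mathcal V$ of the variances of $\mathcal X$ and $\mathcal Y$ satisfies
\[
\mathcal V\le(1-d)(d-0.47)+d(0.7-d).
\]

Now expand the logarithm of the Rayleigh quotient to second order. At fixed
$W,T$, its second derivative in $\log s$ is $S+d-2d^2$, where
$S=\|W''\|^2/s+s\|W\|^2$. Since
$1-S=2\|W'\|^2\le2\|W\|\|W''\|=(S^2-d^2)^{1/2}$, we have $S\ge(1+d^2)/2$.

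Let $W_1,T_1$ be variations orthogonal to $W,T$, with energy norms
$|W_1|,|T_1|$. They contribute $|W_1|^2+|T_1|^2-2\rho\int W_1T_1$. By the
minimax principle, the second singular value of the form $\int WT$ has inverse
square at least
\[
(4\pi^2+s)^2\big(1+\pi^2/(4s)\big)\ge\pi^4(4+\sqrt2)^2>4\cdot702 .
\]
So this contribution is at least $\frac12(|W_1|^2+|T_1|^2)$. The mixed term is
at most $2\mathcal V^{1/2}(|W_1|^2+|T_1|^2)^{1/2}$ times the increment of
$\log s$, in absolute value. Minimizing over the variations gives
\[
\frac{d^2\log\Ra}{(d\log s)^2}\ge\frac12+d-\frac32d^2-4\mathcal V
\ge6.5d^2-7.68d+2.38>0 .\qedhere
\]
\end{proof}

From now on $W,T$ denote the profiles at $s=q^2$. The next lemma will show that
a horizontal gradient makes the rolls drift at every Prandtl number.

\begin{lemma}\label{signs}
The following integrals are negative:
\[
I_1=\int W_0'T^2,\quad I_2=\int W'T,\quad
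I_3=\int\big[W_0'(W'^2+sW^2)+\tfrac12W_0'''W^2\big].
\]
\end{lemma}

\begin{proof}
By \eqref{neutral}, $2\rho_cI_2=-T'(0)^2-sT(1)^2<0$.

Expand $T=\sum T_je_j$, where $e_j=\sqrt2\sin(\nu_j^{1/2}z)$ and
$\nu_j=(j-\frac12)^2\pi^2$. We have
\[
\|sT-T''\|^2=\rho_c^2\|W\|^2\le\frac{688s}{237+2\pi^2s+s^2}E(T)\le(s+4.6)E(T).
\]
Thus $\sum T_j^2(\nu_j+s)(\nu_j-4.6)\le0$, which implies
\begin{equation}\label{Tb}
\sum_{j\ge2}T_j^2\le0.036\,T_1^2,\qquad\|T'\|^2\le3.2\|T\|^2 .
\end{equation}
Also $\int W_0'e_1^2=6/\pi^2-96/\pi^4<-0.377$, $\|W_0'e_1\|<0.83$ and
$W_0'\le11/16$. Hence $I_1/T_1^2\le-0.377+2(0.19)(0.83)+0.025<0$.

For $I_3$, normalize $W=W_0+e$ with $\int e=0$, and put $y=\|e'\|$. Wirtinger's
inequality gives $\|e\|\le y/(2\pi)$, and then $\|e''\|\ge2\pi y$. So
$D(e)\ge(4\pi^2+2s)y^2\ge47y^2$. The function $e'$ is orthogonal to $1$ and
$z$. The distance of $W_0'$ from their span is less than $0.27$, and
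$\|W_0-3/20\|/(2\pi)<0.014$. Therefore
\[
|D(W_0,e)|\le(0.54s+0.014s^2)\,y .
\]
Since $\int_0^ze\in H^2_0$, equations \eqref{neutral} and \eqref{Tb} give
\[
|D(W,e)|=\rho_cs\Big|\int T'\!\int_0^ze\Big|
\le\frac{\rho_cs\|T'\|}{22.3}\,y\le1.7\,D(W)^{1/2}y .
\]
From $D(W)=D(W_0)+2D(W,e)-D(e)$ we obtain
$D(W)\le12.09+1.7^2D(W)/47$, so $D(W)^{1/2}\le3.59$. Now
$D(e)=D(W,e)-D(W_0,e)$ yields
\[
y\le\frac{6.11+0.54s+0.014s^2}{4\pi^2+2s}\le0.19 .
\]
Integration by parts gives
\[
I_3=-\frac9{70}+\int(P-sW_0^2)e'+\int\big[W_0'e'^2+(sW_0'+24z-15)e^2\big],
\]
where $P=\frac52W_0'^2-W_0W_0''$. The last integral is at most
$(11/16+9/(4\pi^2))y^2\le y^2$. The values
\[
\int P=\tfrac65,\quad\int zP=\tfrac34,\quad\int P^2=\tfrac{1297}{715},\quad
\int zW_0^2=\tfrac{43}{2520},\quad\int W_0^4<0.001517
\]
show that $P$ and $W_0^2$ lie within $0.323$ and $0.024$ of the span of $1,z$.
Hence $I_3\le-9/70+0.46y+y^2<0$.
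\end{proof}

Put $\xi=K-q$ and take a thin annulus $\mathcal A=\{|\xi|<\xi_0\}$. By Lemma
\ref{min} we can normalize $\Phi_p$ smoothly on $\mathcal A$ so that
$\ip{\mathsf A_{\rho_c}\Phi_p}{\Phi_p}=\xi^2$. Products of single Fourier modes
are integrals in $z$ only. On $|p|=q$ define
\[
m_0=\ip{M\Phi_p}{\Phi_p}>0,\qquad
\kappa^2=(1-\rho/\rho_c)\ip{\mathsf A_0\Phi_p}{\Phi_p}.
\]
Every $V\in\HH$ splits into a critical part and a remainder,
\[
V=V^c+V^\perp,\qquad
V^c=\frac1{2\pi}\int_{\mathcal A}f(p)\Phi_pe^{ip\cdot x}dp,
\]
which are orthogonal for $\mathsf A_0$ and hence for every $\mathsf A_\rho$.
The operator $\mathsf A_{\rho_c}$ is coercive on the space $\HH^\perp$ of
remainders; we call this restriction $\mathsf A^\perp$. Uniformly for
$0\le\rho<\rho_c$, the quantity $\ip{\mathsf A_\rho V}V$ is comparable to
\[
\|V\|_\kappa^2=\int_{\mathcal A}(\xi^2+\kappa^2)|f|^2dp+\|\nabla V^\perp\|^2 .
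\]
On the critical part the symbol of $\mathsf A_\rho$ is
$(\xi^2+\kappa^2)(1+O(\kappa))$. If $\|V\|_\kappa\le1$, the Cauchy-Schwarz
inequality gives
\begin{equation}\label{CS}
\|V\|_{H^1}\le\frac C\kappa,\qquad
\|V^c\|_{W^{1,\infty}}\le C\!\int|f|\le\frac C{\kappa^{1/2}},\qquad
\int|\xi f|\le C .
\end{equation}
Together with $H^1\subset L^4$, this shows that, whenever $u$ vanishes at the
bottom,
\begin{equation}\label{tri}
|\ip{Q(U,V)}{\tilde V}|\le
C\kappa^{-3/2}\|\nabla U\|\,\|V\|_\kappa\|\tilde V\|_\kappa .
\end{equation}

\subsection{Basic state}\label{base}

Let $g$ and $H$ be real radial functions, to be chosen in section
\ref{choice}. We write $g=\int\hat g(k)e^{ik\cdot x}dk$, and likewise for other
heating profiles. Assume that $\hat g,\hat H\in C_c^\infty$ and that $\hat g$
vanishes near $|k|=q$. The main part of the heating is
\[
h_1=\eps g+h_s,\qquad h_s(x)=\eps H(\eps x).
\]
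It consists of a central ripple and a broad hill. We take $\xi_0$ and then
$\eps$ so small that $\hat h_1=0$ on $\mathcal A$.

For $|k|\ne q$, the linear response at $\rho_c$ to the bottom temperature
$e^{ik\cdot x}$ is $Y_ke^{ik\cdot x}$, where $Y_k=(iky'/|k|^2,y,\tau)$. The pair
$(y,\tau)$ solves \eqref{neutral} with $s=|k|^2$ and $\tau(0)=1$. The
substitution $y=|k|^2\tilde y$ shows that $Y_k$ is smooth at $k=0$, with
\begin{equation}\label{Y}
Y_k=\big(ik\rho_cW_0'/48,\ 0,\ 1\big)+O(|k|^2).
\end{equation}
Let $U_1$ be the linear response to $h_1$. Then $\|\nabla U_1\|\le C\eps$. The
part due to the ripple is $\eps$ times a rapidly decreasing field. The part due
to the hill has velocity and gradient of size $O(\eps^2)$ in $L^\infty$.

The quadratic terms force the critical circle. We cancel this forcing by
correcting the heating. Given $\mathcal F\in\HH'$, seek a solution of
$\mathsf A_{\rho_c}U=\mathcal F$ of the form $U=(0,h_2(x))+U^\perp$, with
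$\hat h_2$ supported in $\mathcal A$. Testing with $\Phi_p$ determines
$\hat h_2(p)$, because its coefficient at $|p|=q$ is
\[
q^2\int T-\rho_c\int W=-T'(0)\ne0 .
\]
Coercivity then determines $U^\perp$. The resulting map $\mathcal F\mapsto U$ is
bounded into $H^1$, real and $O(2)$-equivariant. Since
$\|N(U,V)\|_{\HH'}\le C\|\nabla U\|\|\nabla V\|$, the contraction principle
gives an exact basic state at $\rho=\rho_c$,
\begin{equation}\label{Uc}
U_c=U_1+U_2,\qquad\|U_2\|_{H^1}\le C\eps^2,\qquad h=(h_1+h_2)/\rho_c .
\end{equation}
This defines the profile $h$, which is kept fixed when $\rho$ varies. It is
radial and belongs to $H^1$. Since $\hat h_2$ is supported in $\mathcal A$,
the profile is $O(\eps)$ in every $C^N$ norm.

\subsection{Linear stability analysis}

The heating couples critical modes through the kernel
\[
\Sigma(p,p')=\ip{Q(Y_ke^{ik\cdot x},\Phi_{p'}e^{ip'\cdot x})}
{\Phi_pe^{ip\cdot x}},\qquad k=p-p' .
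\]
It vanishes at $k=0$. Inserting \eqref{Y}, we find that its linear term at
$|p'|=q$ is $c\,k\cdot p'/q$, where
\[
c=-q\Big(\frac{\rho_cI_1}{48}+\frac{I_2}{q^2}
+\frac{\rho_cI_3}{48q^2\Pra}\Big).
\]
By Lemma \ref{signs}, $c>0$ for all $0<\Pra\le\infty$. Since
$k\cdot p'/K'=K-K'+O(|k|^2)$, we obtain
\begin{equation}\label{drift}
\Sigma(p,p')=c(K-K')+O\big(|k|^2+|k||\xi'|\big).
\end{equation}

We also need a cancellation. If $|p|=|p'|$, then for any velocity of the form
$u=(iky'/|k|^2,y)e^{ik\cdot x}$ with $y(0)=y(1)=0$,
\begin{equation}\label{null}
\ip{M(u\cdot\nabla)(\Phi_{p'}e^{ip'\cdot x})}{\Phi_pe^{ip\cdot x}}
=\frac12\int_0^1\big(y\,\Phi_{p'}\cdot M\overline{\Phi_p}\big)'dz=0 .
\end{equation}
Here we used $k\cdot p'=-|k|^2/2$. For $|p|=|p'|=q$ the kernel is therefore the
real function
\begin{equation}\label{shell}
\Sigma_0(|k|)=\int T\,\mathsf d\tau+\frac1\Pra\int\Big(W\,\mathsf dy
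+\frac{W'\,\mathsf dy'}{2q^2}\Big),\qquad
\mathsf d=W\partial_z+\frac{|k|^2W'}{2q^2},
\end{equation}
with integration over $0<z<1$. Put
\begin{equation}\label{alpha}
\gamma(\vartheta)=(\Sigma_0\hat g)\big(2q|\sin\tfrac\vartheta2|\big),\qquad
\alpha_n=-2\pi q\int_{-\pi}^\pi\gamma(\vartheta)\cos n\vartheta\,d\vartheta ,
\end{equation}
and define the odd function $\Omega(X)=-c\,\partial_XH(X,0)$.

Let $\vartheta$ be the polar angle of $p$. We describe the critical part of a
field in sector $n$ by an \emph{envelope} $A(X)$, $X\in\mathbb R$, through
\begin{equation}\label{env}
f(p)=(-i)^n(2\pi K)^{-1/2}\eps^{-3/2}\hat A(\xi/\eps)\,e^{in\vartheta}.
\end{equation}
Here $\hat A(l)$ is the unitary Fourier transform, so that
$\|V^c\|_\eps=\|A\|_{H^1}$. The reduced operator is
\begin{equation}\label{red}
\mathcal L_n(\sigma)=-\partial_X^2+\sigma+i\Omega(X)-\alpha_n\delta_0:
H^1(\mathbb R)\to H^{-1}(\mathbb R),
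\end{equation}
where $\delta_a$ is the Dirac mass at $a$.

\begin{lemma}\label{reduction}
Fix $\mu_0>0$. Let $\kappa^2\ge\mu_0\eps^2$, and let $U_b$ be any axisymmetric
field satisfying the velocity constraints and
$\|\nabla(U_b-U_1)\|\le C\kappa\eps$. For small $\eps$ the following hold.

(a) Let $\re\lambda\ge0$. There are $C_1,C_2$ such that $L(\lambda)$ is
invertible if $\kappa\ge C_1\eps$ or $|\lambda|\ge C_2\eps^2$. It is always
invertible on the sectors with $|\alpha_n|\le\mu_0^{1/2}$. The inverses are
uniformly bounded for $\|\cdot\|_\kappa$ and its dual norm.

(b) Put $\kappa^2=\eps^2\mu$ and $\lambda=\eps^2\Lambda/m_0$. On each fixed
sector $n$, as $\eps\to0$,
\[
L(\lambda)\longrightarrow\mathcal L_n(\mu+\Lambda)\oplus\mathsf A^\perp
\]
in the operator norm given by $\|\cdot\|_\eps$. The convergence is locally
uniform for complex $\mu,\Lambda$ with $\re(\mu+\Lambda)>0$, provided that
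$\|\nabla(U_b-U_1)\|\le C\eps^2$.
\end{lemma}

In (b), $L$ is extended to the envelope frequencies $|l|\ge\xi_0/\eps$ by the
invertible multiplier $l^2+\mu+\Lambda$. It then acts on a fixed space.

\begin{proof}
Take $\|V\|_\kappa=\|\tilde V\|_\kappa=1$. By \eqref{tri}, replacing $U_b$ by
$U_1$ changes $\ip{Q(U_b,V)}{\tilde V}$ by $O(\eps\kappa^{-1/2})$. By
\eqref{CS}, the terms containing $V^\perp$ or $\tilde V^\perp$ are
$O(\eps\kappa^{-1/2})$ for the ripple and $O(\eps^2/\kappa)$ for the hill.
Setting $K=K'=q$ in the smooth kernel $\eps\Sigma\hat g$ costs
$O(\eps\kappa^{-1/2})$, again by \eqref{CS}. The error in \eqref{drift} costs
$O(\eps^2/\kappa)$ by Young's inequality, because
$\int|k|^j|\hat h_s|\le C\eps^{j+1}$. Hence, up to $O(\eps^{1/2})$,
\begin{equation}\label{kernel}
\ip{Q(U_b,V)}{\tilde V}=\iint\overline{\tilde f(p)}
\big[c(K-K')\hat h_s(p-p')+\eps\gamma(\vartheta-\vartheta')\big]f(p')\,dp\,dp'.
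\end{equation}

The first kernel is real and antisymmetric, so it does not contribute to
$\re\ip{LV}V$. The second contributes $O(\eps/\kappa)$. This gives coercivity
for $\kappa\ge C_1\eps$.

Let $\kappa\le C_1\eps$. By \eqref{env}, the second kernel contributes
$-\alpha_nA(0)\overline{\tilde A(0)}+O(\eps^{1/2})$, uniformly in $n$. Since
$|A(0)|^2\le\|A\|\|A'\|$, we get coercivity when $|\alpha_n|\le\mu_0^{1/2}$.
The same inequality bounds \eqref{kernel}, for $\tilde V=V$, by
$\frac14\ip{\mathsf A_\rho V}V+C\eps^2\ip{MV}V$. On the other hand,
\[
\sqrt2\,|\ip{(\mathsf A_\rho+\lambda M)V}V|\ge
\ip{\mathsf A_\rho V}V+|\lambda|\ip{MV}V .
\]
The Lax-Milgram lemma now proves (a).

For (b), use $|p-p'|^2=(K-K')^2+4KK'\sin^2\frac{\vartheta-\vartheta'}2$ and
substitute $v=2\eps^{-1}(KK')^{1/2}\sin\frac{\vartheta-\vartheta'}2$. In the
variables $l,l'$ the first kernel becomes
\[
c(l-l')\int\hat H(l-l',v)\,dv+O(\eps),
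\]
and it is supported where $|l-l'|\le C$. Its main term is multiplication by
$i\Omega$. The operator $i\Omega-\alpha_n\delta_0$ is compact from $H^1$ to
$H^{-1}$, so its truncations to $|l|<\xi_0/\eps$ converge in norm. Finally,
$\mathsf A_\rho+\lambda M$ differs from
$(l^2+\mu+\Lambda)\oplus\mathsf A^\perp$ by $O(\eps)$.
\end{proof}

\section{Results}

\begin{theorem}
Let $0<\Pra\le\infty$ and $\eta>0$, and let $m,N\ge0$ be integers. There are a
radial $h\in C_c^\infty(\mathbb R^2)$ with $\|h\|_{C^N}<\eta$ and constants
$\Gamma_0,B_0>0$ such that, for all $\Gamma>\Gamma_0$ and $0<B<B_0$, problem
\eqref{bous}--\eqref{bc} has the following properties.

(i) A branch of basic states extends from $\mathrm R=0$ to beyond a value
$\mathrm R_*$ with $|b\mathrm R_*-\rho_c^2|<\eta$. It is linearly stable for
$\mathrm R<\mathrm R_*$. At $\mathrm R_*$ a pair of eigenvalues $\pm i\omega$,
$\omega>0$, crosses the imaginary axis transversally. They occur only in the
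sectors $\pm m$ and are simple in each. All other eigenvalues have negative
real part.

(ii) The temperature $\theta_\zeta$ of a suitably normalized eigenfunction
$\zeta$ for $-i\omega$ in sector $m$ satisfies
\[
\big\|\theta_\zeta-r^{-1/2}e^{-r/r_0}\,T(z)\,e^{i(qr+m\phi)}\big\|
\le\eta\|\theta_\zeta\|\qquad\text{for some }r_0>1/\eta .
\]

(iii) For small $\mathrm R-\mathrm R_*>0$ there is a time-periodic solution
\[
U=U_b+C_*(\mathrm R-\mathrm R_*)^{1/2}\re\big(e^{-i\omega_{\mathrm R}t}\zeta\big)
+O(\mathrm R-\mathrm R_*)
\]
with $C_*>0$ and $\omega_{\mathrm R}\to\omega$. It is orbitally asymptotically
stable in $H^1$, with no symmetry imposed on the perturbations. For $m\ge1$ it
has $m$-fold symmetry and rotates rigidly with angular velocity
$\omega_{\mathrm R}/m$. Its mirror image is also stable, and the bifurcating
standing waves are unstable. For $m=0$ it is axisymmetric.

The same conclusions hold for all radial profiles sufficiently close to $h$ in
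$H^1$.
\end{theorem}

By (ii) and (iii), the pattern is close to an outgoing wave with crests
$qr+m\phi-\omega t=\text{const}$. For $m\ge1$ these form an Archimedean spiral
with $m$ arms. The proof occupies sections \ref{choice} and \ref{inst}. We
choose $H$, then $g$, then $\eps$, and finally $\Gamma_0$ and $B_0$.

\subsection{Basic states}\label{choice}

We first choose the hill so that the reduced problem is oscillatory.

\begin{lemma}\label{model}
Let $\eta'>0$. There are $H$ as in section \ref{base} and numbers
$\alpha,\mu_0>0$ with the following property. If $\alpha_n=\alpha$, then
\eqref{red} has exactly two eigenvalues $\sigma_*,\bar\sigma_*$ in
$\re\sigma\ge\mu_0$. They are simple, $\re\sigma_*>\mu_0$ and
$\operatorname{Im}\sigma_*<0$. The eigenfunction for $\sigma_*$ can be
normalized by $A(0)=1$, and then
\begin{equation}\label{pos}
\re\int A^2\,dX>0 .
\end{equation}
Moreover, $A$ is within $\eta'\|A\|$ in $L^2$ of a multiple of
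$e^{-X/X_0}\mathbf 1_{X>0}$, for some $X_0>0$.
\end{lemma}

\begin{proof}
For $\re\sigma>0$, coercivity gives a unique $A_\sigma\in H^1$ that solves the
equation for $X\neq0$ and has $A_\sigma(0)=1$. The eigenvalues, with
multiplicity, are the zeros of $F-\alpha$, where
\[
F(\sigma)=A_\sigma'(0-)-A_\sigma'(0+)
=\int\big[A_\sigma'^2+(\sigma+i\Omega)A_\sigma^2\big],\qquad
F'(\sigma)=\int A_\sigma^2 .
\]
We start with the explicit choice
\[
\Omega=w(\delta_1-\delta_{-1})+\nu\,\mathrm{sgn}(X)\mathbf 1_{|X|>1},
\qquad w=\tan(\psi/2),
\]
where $\nu>0$ is small. For $\pm X>1$ the solution decays at the rate
$y_\pm=(\sigma\pm i\nu)^{1/2}$. Solving on $[-1,1]$ gives
\[
F=\sum_\pm\frac{y_\pm\pm iw+\sqrt\sigma\tanh\sqrt\sigma}
{1+(y_\pm\pm iw)\tanh(\sqrt\sigma)/\sqrt\sigma}.
\]
For small $\sigma$ and $\nu$ it follows that
\begin{equation}\label{Fexp}
\begin{gathered}
(1+w^2)F(\sigma)=2w^2+\sqrt\nu\,G(\sigma/\nu)+O(|\sigma|+\nu),\\
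G(v)=e^{-i\psi}\sqrt{v+i}+e^{i\psi}\sqrt{v-i}.
\end{gathered}
\end{equation}
Fix a small $\beta>0$. By the implicit function theorem there is $\psi$ near
$\pi/4$ for which $G_0=G(\beta^2-i)$ is real. Note that $w^2<1/2$. Define
$\alpha$ by $(1+w^2)\alpha=2w^2+\sqrt\nu\,G_0$.

The equation $G(v)=G_0$ implies a quadratic equation for $\sqrt{v+i}$ with
leading coefficient $e^{-2i\psi}-e^{2i\psi}\ne0$. So its only roots in
$\re v>0$ are $\beta^2\pm i$. At these roots
\[
\re G'=\frac{\cos\psi}{2\beta}+O(1)>0 .
\]

We claim that all zeros of $F-\alpha$ in $\re\sigma>0$ are $O(\nu)$. They are
bounded, as one sees by testing the equation with $\bar A$. Suppose that as
$\nu\to0$ they accumulate at $y^2\ne0$, with $\re y>0$. Put
$\mathsf E=\int_0^1e^{-2yX}dX$. The limit equation is
\[
\frac{y+w^2\mathsf E(1-y\mathsf E)}{1+w^2\mathsf E^2}=\frac{w^2}{1+w^2},
\]
or equivalently
\[
y(1+w^2)(1-w^2\mathsf E^2)=w^2(1-\mathsf E)(1-w^2\mathsf E).
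\]
Since $|\mathsf E|\le1$ and $|1-\mathsf E|\le|y|$, this requires
$1-w^2\le w^2$, which is false. So the zeros tend to $0$. If
$|\sigma|/\nu\to\infty$ along a sequence of zeros, then \eqref{Fexp} gives
$(2\cos\psi+o(1))\sqrt\sigma=0$, which is also false. This proves the claim.

Take $\mu_0=\nu\beta^2/2$. For small $\nu$, Hurwitz's theorem leaves exactly
the simple zeros $\nu(\beta^2\pm i+o(1))$ in $\re\sigma\ge\mu_0$, and
$\re F'>0$ there. At the lower one,
\[
y_+=\sqrt\nu(\beta+o(1)),\qquad \re y_-\ge\sqrt\nu(1+o(1)),\qquad
|A(\pm1)|^2\to(1+w^2)^{-1}.
\]
So the relative $L^2$ distance of $A$ from a multiple of
$e^{-\beta\sqrt\nu X}\mathbf 1_{X>0}$ is at most $\beta^{1/2}+o(1)$. We fix
$\beta$ and then $\nu$.

It remains to smooth $\Omega$. Cutting off and mollifying gives odd functions
$\Omega_j\in C_c^\infty$ that vanish near $0$ and are bounded in
$L^1+L^\infty$. They satisfy $\Omega_jA\to\Omega A$ in $H^{-1}$ for each
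$A\in H^1$. By coercivity, $A_\sigma$ and $F$ converge locally uniformly in
$\re\sigma>0$, and the zeros stay uniformly bounded. All the assertions
therefore hold for large $j$. Such an $\Omega_j$ comes from a radial
$H\in C_c^\infty$. A final approximation in the Schwartz topology makes
$\hat H$ compactly supported.
\end{proof}

We next choose the ripple so that it selects the wave number $m$.

\begin{lemma}\label{ripple}
There is $g$ as in section \ref{base} such that $\alpha_{\pm m}=\alpha$ and
$|\alpha_n|\le\mu_0^{1/2}$ for all other $n$.
\end{lemma}

\begin{proof}
Formula \eqref{shell} defines a meromorphic function of $k=|k|$ near the whole
positive axis. We show that it is not identically zero by letting $k\to\infty$.
In the variable $v=kz$,
\[
(\partial_v^2-1)^2y=\rho_ck^{-2}\tau,\qquad(1-\partial_v^2)\tau=\rho_ck^{-2}y .
\]
The Green functions on $[0,k]$ and their derivatives are
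$O(e^{-2|v-v'|/3})$, uniformly for $k\ge1$. By iteration, $y$ and
$\tau-\cosh(k-v)/\cosh k$ are $O(k^{-2}e^{-v/2})$, together with two
derivatives in $v$. Hence
\[
k\,\Sigma_0(k)\longrightarrow T'(0)W''(0)/q^2>0 .
\]
So the zeros of $\Sigma_0$ are isolated. By \eqref{alpha} we can realize any
smooth even $\gamma$ whose support avoids the corresponding angles and the
angles $0,\pm\pi/3,\pi$. Such functions approximate $\cos m\vartheta$ in $L^1$.
Take a close approximation, and multiply it by the constant that makes
$\alpha_m=\alpha$.
\end{proof}

We can now continue the basic state over the whole range
$0\le\rho\le\rho_1$, where $\rho_1<\rho_c$ corresponds to
$\kappa^2=\mu_0\eps^2$. The field $(\rho/\rho_c)U_c$ has the right boundary
value. Its residual in \eqref{weak} is
\[
\frac\rho{\rho_c}\Big(1-\frac\rho{\rho_c}\Big)\big[\rho_cJU_c-N(U_c,U_c)\big].
\]
The field $U_1$ has no Fourier components in $\mathcal A$. Using
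$u_z=-\int_0^z\nabla_h\cdot u_h$ for the test field and integrating by parts,
we get $|\ip{JU_1}V|\le C\eps\|\nabla V^\perp\|$. The other terms in the bracket
have dual norm $O(\eps^2/\kappa)$. So the residual has dual norm
$O(\kappa^2\eps)$.

The linearization in sector $0$ has a uniformly bounded inverse. For $m\ne0$
this is Lemma \ref{reduction}(a). For $m=0$ we also use part (b), since Lemma
\ref{model} allows no real eigenvalue $\sigma\ge\mu_0$. By \eqref{CS} and
\eqref{tri}, the quadratic term has norm $O(\kappa^{-5/2})$. Since
$\kappa^{-5/2}\kappa^2\eps\le C\eps^{1/2}$, the contraction principle gives a
basic state with
\[
\|U_b-(\rho/\rho_c)U_c\|_\kappa\le C\kappa^2\eps .
\]
It is analytic in $\rho$, vanishes at $\rho=0$ and satisfies the hypothesis of
Lemma \ref{reduction}. The same argument extends it holomorphically to a
complex neighbourhood of $\mu_*=\re\sigma_*$ that does not depend on $\eps$.

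\subsection{Instabilities}\label{inst}

We use the operator form of Rouch\'e's theorem \cite{gs}. It states that the
total multiplicity of the eigenvalues of a holomorphic Fredholm family inside a
contour is unchanged by holomorphic perturbations that are small on the contour.

By Lemmas \ref{reduction}(a) and \ref{ripple}, spectrum with $\re\lambda\ge0$
can occur only in the sectors $\pm m$, with $\mu$ and $\Lambda$ bounded. By
Lemmas \ref{reduction}(b) and \ref{model}, the only candidates there are the
simple eigenvalue
\begin{equation}\label{lambda}
\lambda=\frac{\eps^2}{m_0}\big(\sigma_*-\mu+o(1)\big)
\end{equation}
and its conjugate. The error is holomorphic near $\mu_*$, so its derivative is
also $o(1)$. Since $\mu$ decreases as $\rho$ increases, stability is first lost
by a transversal crossing at some $\rho_*<\rho_1$. At that point
$\mu=\mu_*+o(1)$ and $\lambda=-i\omega$ with $\omega>0$. This is (i) for the
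infinite layer.

Let $\zeta$ and $\zeta^*$ be the eigenfunction and the adjoint eigenfunction in
sector $m$. With suitable normalization, their envelopes tend in $H^1$ to $A$
and $\bar A$, and their remainders tend to zero. In particular,
\begin{equation}\label{pair}
\ip{M\zeta}{\zeta^*}=m_0\eps^{-2}\Big(\int A^2+o(1)\Big).
\end{equation}
The critical field with envelope $A$ in sector $n$ has temperature
\begin{equation}\label{bessel}
\frac{e^{in\phi}}{(2\pi\eps)^{1/2}}\int\hat A(l)\,K^{1/2}J_n(Kr)\,T_K(z)\,dl,
\qquad K=q+\eps l,
\end{equation}
where $T_K$ is the temperature profile of $\Phi_p$. Now
\[
J_m(v)=\Big(\frac2{\pi v}\Big)^{1/2}\cos\Big(v-\frac{m\pi}2-\frac\pi4\Big)
+O\big(v^{-1/2}(1+v)^{-1}\big).
\]
With $\chi=qr-m\pi/2-\pi/4$, we obtain
\[
\theta_\zeta=\frac{e^{im\phi}T(z)}{(2\pi\eps r)^{1/2}}
\big[A(\eps r)e^{i\chi}+A(-\eps r)e^{-i\chi}\big]+o(\eps^{-1})
\quad\text{in }L^2 .
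\]
This holds first for $\hat A\in C_c^\infty$ and then by density. Since
$\|\theta_\zeta\|$ is comparable to $\eps^{-1}$, the last assertion of Lemma
\ref{model} gives (ii), with $r_0=X_0/\eps$.

\subsubsection{Influence of the nonlinear terms}\label{nonlin}

For $m\ge1$ let $\zeta'$ be the mirror image of $\zeta$. The amplitudes in
$z_1\zeta+z_2\zeta'+\text{c.c.}$ have the cubic normal form
\begin{equation}\label{nf}
\dot z_1=z_1(\lambda+g_1|z_1|^2+g_2|z_2|^2),\qquad
\dot z_2=z_2(\lambda+g_1|z_2|^2+g_2|z_1|^2).
\end{equation}
For $m=0$ only $z_1$ and $g_1$ are present. Eliminating the quadratic terms
gives
\begin{equation}\label{g}
g_1=\frac{\mathcal C(\zeta,\zeta,\bar\zeta)}{2\ip{M\zeta}{\zeta^*}},\qquad
g_2=\frac{\mathcal C(\zeta,\zeta',\overline{\zeta'})}{\ip{M\zeta}{\zeta^*}},
\end{equation}
where, for eigenfunctions $V_j$ with eigenvalues $\lambda_j$,
\[
\mathcal C(V_1,V_2,V_3)=\sum_{\rm cyclic}
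\ip{Q\big(V_1,L(\lambda_2+\lambda_3)^{-1}Q(V_2,V_3)\big)}{\zeta^*}.
\]
In the infinite layer we take \eqref{g} as a definition. The normal form itself
will be used only in the finite cylinder.

\begin{lemma}\label{cubic}
For small $\eps$ we have $\re g_1<0$, and $\re g_2<\re g_1$ if $m\ge1$.
\end{lemma}

\begin{proof}
Put $\ell=\eps^{-1}|\log\eps|^{1/2}$. Only the sectors $|n|\le2m$ occur.

\emph{Size of the critical fields.} Formula \eqref{bessel}, its analogues for
the velocity and the derivatives, and the bound $|J_n(v)|\le C(1+v)^{-1/2}$ give
\[
|V^c|+|\nabla V^c|\le C\eps^{-1/2}(1+r)^{-1/2}\|A\|_{H^1}.
\]
Integrate the fourth power directly for $r<1/\eps$. For $r>1/\eps$ use also
$\|V^c\|_{H^1}\le C\|A\|/\eps$. The result is
\begin{equation}\label{L4}
\|V^c\|_{W^{1,4}}\le C\ell^{1/2}\|A\|_{H^1}.
\end{equation}
For fixed $\hat A\in C_c^\infty$, setting $K=q$ in \eqref{bessel} gives, with
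$j=J_n(qr)e^{in\phi}$,
\begin{equation}\label{core}
V^c=(q/\eps)^{1/2}A(0)\,\big(q^{-2}W'\nabla j,\ Wj,\ Tj\big)
+O\big(\eps^{1/2}(1+r)^{1/2}\big).
\end{equation}
The same holds for first derivatives. If $A(0)=0$, the preceding integration
then gives $\|V^c\|_{W^{1,4}}=O(\eps^{-1/2})$. By density and \eqref{L4}, every
fixed $A\in H^1$ with $A(0)=0$ has $\|V^c\|_{W^{1,4}}=o(\ell^{1/2})$.

Let $Z$ be the critical field in sector $m$ with a fixed envelope $A_0$, where
$\hat A_0\in C_c^\infty$ is real and $A_0(0)=1$. Its mirror image is $\bar Z$.
We have shown that the critical parts of $\zeta$ and $\zeta^*$ both equal
$Z+o(\ell^{1/2})$ in $W^{1,4}$.

\emph{Size of the interactions.} Consider $\ip{N(V_1,V_2)}{V_3}$, where each
$V_j$ lies in one sector and $\|V_j\|_\eps\le1$. With at most one critical
factor it is $O(\eps^{-1/2})$, by \eqref{CS}. With two critical factors and one
remainder it is $O(\ell)$, by \eqref{L4}.

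With three critical factors it is an integral over nearly equilateral triangles
of wave vectors. The side lengths $K_1,K_2,K_3$ and one angle are local
coordinates with bounded Jacobian. By \eqref{null}, the kernel is
$O(|K_2-K_3|)$. Each $|f_j|$ is radial, so \eqref{CS} bounds the integral by
$C\eps^{-1}=o(\ell)$. Thus only the terms with exactly two critical factors
matter at order $\ell$.

\emph{The leading term.} By Lemmas \ref{reduction} and \ref{model}, $L(0)^{-1}$
and $L(-2i\omega)^{-1}$ are uniformly bounded and asymptotically block diagonal
on the relevant sectors. With an error $o(\ell^2)$ in $\mathcal C$, we may
therefore replace them by $\mathcal G=(\mathsf A^\perp)^{-1}$. We may also
replace $\zeta,\zeta^*$ by $Z$ and $\zeta'$ by $\bar Z$. Since $\mathcal C$ is
symmetric, both numerators in \eqref{g} equal $\mathcal C_0+o(\ell^2)$, where
\begin{gather*}
\mathcal C_0=2\ip{Q(Z,V_0)}Z+\ip{Q(\bar Z,V_2)}Z,\\
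V_0=\mathcal GQ(Z,\bar Z),\qquad V_2=\mathcal GQ(Z,Z).
\end{gather*}
This number is real, because reflection conjugates $Z$. The antisymmetry of $N$
then gives
\[
\mathcal C_0=-\ip{\mathsf A^\perp V_0}{V_0}
-\tfrac12\ip{\mathsf A^\perp V_2}{V_2}.
\]

\emph{A lower bound.} Take $V=(0,z\varphi(r))$, where $\varphi\ge0$ equals
$1/r$ on $[2,1/\eps]$, is supported in $[1,2/\eps]$, and satisfies
$\varphi^{(i)}=O(r^{-1-i})$. By \eqref{core},
\[
-\ip{Q(Z,\bar Z)}V=\frac{2q}\eps\Big[\int WT\,dz\int J_m(qr)^2\varphi\,dx
+O(1)\Big]\ge\frac{|\log\eps|}{C\eps}.
\]
We have $\|V^c\|_{H^1}\le C\|\nabla_hV\|_{H^1}\le C$, so $V^c$ contributes only
$O(\ell)$ to the left side. Also $\|V^\perp\|_{H^1}\le C|\log\eps|^{1/2}$. It
follows that $\|V_0\|_{H^1}\ge\ell/C$, and so $\mathcal C_0\le-\ell^2/C$.

Together with \eqref{pair}, this gives
\[
g_1=\frac{\eps^2\,\mathcal C_0}{2m_0\int A^2}\,(1+o(1)),\qquad
g_2=2g_1(1+o(1)).
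\]
The lemma follows from \eqref{pos}.
\end{proof}

\subsubsection{Influence of $\Gamma$ and $B$}\label{cyl}

We now fix $\eps$. Let $\Gamma_j\to\infty$ and $B_j\to0$, and let $h^{(j)}$ be
radial profiles converging in $H^1$ to the profile \eqref{Uc}. We show that
(i), (ii) and Lemma \ref{cubic} hold for large $j$.

\emph{The side wall creates no new modes.} In every cylinder,
\begin{equation}\label{coer}
\ip{\mathsf A_\rho U}U\ge(1-\rho/\rho_c)\|\nabla U\|^2\qquad(U\in\HH).
\end{equation}
Indeed, let $\varphi_i$ be the orthonormal Neumann eigenfunctions of the disc,
with eigenvalues $s_i$. Let $W_i(z)$ and $T_i(z)$ be the coefficients of $u_z$
and $\theta$. Incompressibility gives $W_i'=\int u_h\cdot\nabla\varphi_i\,dx$.
So $W_i$ is admissible in the definition of $\Ra(s_i)$, and it vanishes if
$s_i=0$. Bessel's inequality gives
$\|\partial_zu_h\|^2\ge\sum\|W_i''\|^2/s_i$. The no-slip condition gives
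$\|\nabla_hu_h\|^2\ge\|\nabla_h\cdot u_h\|^2=\sum\|W_i'\|^2$. Therefore
\[
\|\nabla U\|^2\ge\sum_{s_i>0}\big[D(W_i)/s_i+E(T_i)\big]\ge\rho_c|\ip{JU}U|,
\]
where $D$ and $E$ are evaluated at $s_i$. This proves \eqref{coer}.

\emph{Convergence of the linear solution operators.} For a matrix field
$\mathcal F\in L^2$, let $V=S_j(\rho,\lambda)\mathcal F$ solve
\[
\ip{(\mathsf A_\rho+\lambda M)V}{\tilde V}=\ip{\mathcal F}{\nabla\tilde V}
\]
in the $j$th cylinder. Extend $V$ and $\nabla V$ separately by zero. By
\eqref{coer}, these problems are uniformly coercive for $(\rho,\lambda)$ in a
complex neighbourhood of $[0,\rho_1]\times\{\re\lambda\ge0\}$. The embeddings
$H^1\subset L^6$ are also uniform.

Fields of bounded support are dense in $\HH$ for the infinite layer. To see
this, approximate by fields whose Fourier transform is smooth and compactly
supported away from $p=0$, and cut off their temperature and their poloidal and
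toroidal potentials. Consequently, if $\mathcal F_j\rightharpoonup\mathcal F$,
then $S_j\mathcal F_j\to S_\infty\mathcal F$ weakly, and strongly in
$L^4_{\rm loc}$. If $\mathcal F_j$ converges strongly, the energies converge as
well. Coercivity then gives strong convergence of the fields in $L^2\cap L^4$
and of their gradients in $L^2$. The same argument applies to the linear
response $U_j^0$ to $\rho h^{(j)}$.

For $U\in L^4$ define
\[
\mathcal K_j(U)\mathcal F=u\otimes MV+v\otimes MU,\qquad V=S_j\mathcal F,
\]
where $v$ is the velocity of $V$. The $L^4$ tails of $U$ are small. Hence
$\mathcal F_j\rightharpoonup\mathcal F$ implies
$\mathcal K_j(U)\mathcal F_j\to\mathcal K_\infty(U)\mathcal F$ strongly in
$L^2$. It follows that these operators are compact and that
$\mathcal K_j(U)\to\mathcal K_\infty(U)$ in norm, locally uniformly in
$(\rho,\lambda)$.

\emph{Basic states and spectrum.} The steady problem is
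\[
\mathcal F=u\otimes MU,\qquad U=U^0_j+S_j(\rho,0)\mathcal F .
\]
At the solution for the infinite layer its residual tends to zero. Its
derivative tends in norm to $I-\mathcal K_\infty(U_b)$, which is invertible on
$O(2)$-invariant fields. Its second derivative is uniformly bounded. The
contraction principle therefore gives basic states $U_{b,j}\to U_b$, uniformly
and holomorphically near $[0,\rho_1]$.

Their eigenvalues are those of the holomorphic family
$I-\mathcal K_j(U_{b,j})$. Those with $\re\lambda\ge0$ are uniformly bounded,
because
\[
|\ip{Q(U_{b,j},V)}V|\le C\|V\|^{1/4}\|\nabla V\|^{7/4}
\]
and eigenfunctions satisfy $\|V\|^2\le C\ip{MV}V$. For $\Pra=\infty$ the last
inequality follows from the Stokes equation. Rouch\'e's theorem and Cauchy's
estimates now transfer (i) to the cylinder.

Normalize the critical eigenfunctions and adjoint eigenfunctions in $H^1$.
Their weak limits solve the limit equations, and their products with $U_{b,j}$
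converge strongly in $L^2$. So their energies converge, and they converge
strongly after a choice of phase. This transfers (ii). Each inverse in
\eqref{g} is given by $S_j(I-\mathcal K_j)^{-1}$ acting on a strongly convergent
matrix field. Hence $g_1$ and $g_2$ converge, and Lemma \ref{cubic} is also
transferred.

The sequences were arbitrary. These conclusions therefore hold for all large
$\Gamma$, all small $B$, and all radial profiles in an $H^1$ neighbourhood of
\eqref{Uc}. That neighbourhood contains a smooth compactly supported cutoff of
\eqref{Uc}, with $C^N$ norm $O(\eps)$. This is the profile of the theorem.

\emph{The bifurcation.} In the cylinder, the equation for $U-U_b$ is semilinear
parabolic with compact resolvent. For $\Pra=\infty$ one first eliminates the
velocity by the Stokes equation. We have $D(\mathsf A_0^{1/2})=\HH\subset L^6$,
and $D(\mathsf A_0^{1/4})\subset L^3$ by interpolation. So the advection terms
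are smooth maps from $D(\mathsf A_0^{1/2})$ to $D(\mathsf A_0^{-1/4})$. The
centre manifold theorem \cite[Ch.~6]{henry} thus applies, without any
regularity theory at the edges. By (i) it gives a locally attracting
$O(2)$-invariant manifold, on which the normal form is \eqref{nf}.

The Hopf theorem with $O(2)$ symmetry \cite[Ch.~XVII]{gss} states the
following. If the crossing is transversal and $\re g_2<\re g_1<0$, then
rotating and standing waves both bifurcate supercritically. The rotating waves
are orbitally asymptotically stable, and the standing waves are unstable. For
$m=0$, the ordinary Hopf theorem with $\re g_1<0$ gives a stable supercritical
cycle. This proves (iii) and completes the proof of the theorem. \qed

\subsection{Discussion and conclusions}

In \cite{nmh} the giant spiral is a computed linear mode with one arm, and a
target mode precedes it. We have shown that, with the same boundary conditions,
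a giant spiral with any number of arms can be the first instability. It
saturates into a stable rotating solution of the full equations at every
Prandtl number. The inhomogeneity needed is arbitrarily small, and the result
survives small radial changes of the profile.

Each ingredient has a simple role. When the top is nearly insulating, a broad
hill in the bottom temperature hardly changes the vertical gradient, but its
circulation gives the rolls a local frequency $\Omega$. The central ripple
lowers the threshold of one azimuthal wave number. Saturation is dominated by
the region $1\ll r\ll1/\eps$, where the pattern has a fixed radial shape. This
forces $g_2\approx2g_1$ and selects rotation over a standing oscillation.

The operator \eqref{red} depends on $n$ only through $\alpha_n$. Without the
ripple, all fixed wave numbers have the same reduced problem. This suggests why
the target and the one-armed spiral are so close in \cite{nmh}, although it is
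not a proof for the parameters used there.

The theorem concerns a constructed profile and makes no assertion about the
Gaussian-like family of \cite{nmh}. The constants $\Gamma_0$ and $B_0$ are not
explicit, and the stability is local and near onset. Biot numbers of order one
remain open.

\end{document}
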